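\documentclass[oneside,a4paper]{article}
\usepackage[width=16cm,height=21cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}[1]{\,\mathrm{d}#1}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pd}{\operatorname{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\oS}{\overline{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Thermo-Elasticity Problems with Nucleating, Merging\\ and Remelting Microstructures}
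\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We homogenize a two-phase thermo-elasticity problem with a free interface.
Grains of size $\e$ nucleate at random at a temperature-dependent rate, their boundaries move pointwise by a kinetic undercooling law of either sign, and the latent heat acts back on the temperature.
There is no restriction on the shapes that develop, on changes of topology, or on the length of the time interval.
We prove that the temperature has a modulus of continuity independent of $\e$, construct global weak solutions, and show that almost surely the temperature and the microstructure converge along subsequences.

The limit is a thermo-elasticity system whose coefficients are explicit functionals of the local temperature history.
Under mild additional assumptions it has only one solution, and the whole family converges.
If the transformation runs in one direction, the limit is the non-isothermal Kolmogorov--Johnson--Mehl--Avrami model.
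Under thermal cycling, the phase fraction is a hysteresis operator and is no longer a function of a height parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}
When a polymer melt crystallizes or austenite decomposes into pearlite, the new phase appears as a large number of small grains.
They nucleate at random, grow, run into each other, and shrink again if the material is reheated.
The latent heat changes the temperature, and the temperature sets the rates of nucleation and growth.
In applications the grains are not resolved.
The heat equation is instead coupled to the law of Kolmogorov, Johnson, Mehl and Avrami (KJMA) for the phase fraction \cite{Kol,JM,Avr}, often written as a system of rate equations \cite{SKB}.
Two questions arise: does this macroscopic model follow from the underlying moving boundary problem, and what replaces it when the transformation is reversed?

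In this work, we answer both questions for a two-phase Stefan problem with kinetic undercooling, Poisson nucleation and phase-dependent conductivity, coupled one way to linear elasticity.
The interface moves with the normal velocity $\e G(\theta_\e)$, where $\theta_\e$ is the temperature at the interface point itself.
Since the topology changes all the time, there is no reference configuration.
We work in the moving geometry and use only comparison with balls.

Rigorous homogenization results for free microstructures have so far relied on a parametrization of the interface.
Spherical grains are treated in \cite{GP,WP} and, in dilute regimes, in \cite{EH}, where nucleation and complete dissolution are named as difficult open extensions.
Our starting point is the work of Eden and Muntean \cite{EM} on one-phase thermo-elasticity.
There the inclusions have a general shape and move with the cell average of the temperature, for a short time.
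Pointwise velocities, connected inclusions and two phases are listed as further problems.
Recently, Eden \cite{Ed} homogenized a membrane problem with surface tension in which the shapes do change, locally in time and for small normal graphs.
None of these results allows grains to appear, touch or vanish.
On the side of crystallization, macroscopic models were obtained by formal averaging in \cite{BC}, and the averaging was analyzed for prescribed rates in \cite{BCP}.
For a fixed scale, without nucleation and with a growth speed bounded below by a positive constant, global solutions of the coupled problem were constructed in \cite{SB,CLM}.

The main new points are the following.
\begin{itemize}
\item \textbf{Arbitrary times and topologies.}
The limit $\e\to0$ is carried out on any time interval, for large data of arbitrary sign and in every dimension.
It holds for all weak solutions and identifies the microstructure itself, not only its volume fraction.
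\item \textbf{A uniform modulus of continuity.}
The interface has no a priori regularity and its velocity may vanish or change sign.
We nevertheless prove that the temperatures are equicontinuous, uniformly in $\e$.
This is an analogue of the theorem of Caffarelli and Evans \cite{CE} for the classical Stefan problem.
The proof combines a De Giorgi-type iteration with the porosity of an advancing front, a property related to the interior cone condition of \cite{CLM}.
\item \textbf{The KJMA law and hysteresis.}
To our knowledge, this is the first derivation of the non-isothermal KJMA model from a fully coupled sharp-interface problem.
When the temperature changes sign, the limit remembers the past extrema of the height.
A closure in terms of the current height, as in \cite{EM}, then fails.
\end{itemize}

\Cref{sec:setting} introduces the model and some tools, and \cref{sec:weak} contains the assumptions and the notion of solution.
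In \cref{sec:analysis}, we prove the continuity estimate (\cref{thm:cont}) and global existence (\cref{thm:exist}).
The homogenization limit (\cref{thm:hom}), its uniqueness (\cref{thm:unique}) and its consequences are the subject of \cref{sec:hom}.
\Cref{sec:discussion} discusses what remains open.

\section{Setting and Preliminaries}\label{sec:setting}
Let $S=(0,T)$ with arbitrary $T>0$, let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, and let $0<\e\le1$.
We write $\dist$ for the geodesic distance in $\oO$ and $B_r(x)\subset\oO$ for its open balls.
This distance is comparable to the Euclidean one, and $|B_r(x)|$ is comparable to $r^d$ for $r\le1$.
For $z=(t,x)$ and $z'=(t',x')$ we set
\[
\pd(z,z')=\max\{|t-t'|^{1/2},\dist(x,x')\},\qquad Q_\rho(z)=(t-\rho^2,t)\times B_\rho(x).
\]
The constants $c,C>0$ and the small exponent $\sigma\in(0,1)$ may change from line to line, but never depend on $\e$.

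The parent phase carries the index $0$ and the product phase the index $1$.
We denote by $\chi_\e$ the indicator of the product phase, by $\Gamma_\e(t)$ the interface, and by $u_\e$ the displacement.
The temperature $\theta_\e$ is measured from equilibrium, with the sign chosen so that positive values favor phase $1$.
For crystallization, it is the undercooling.
The model reads
\begin{subequations}\label{eq:micro}
\begin{alignat}{2}
-\dive\big(\mathcal C(\chi_\e)e(u_\e)-\alpha(\chi_\e)\theta_\e I-\chi_\e\Sigma\big)&=f&\quad&\text{in }S\times\Omega,\label{eq:elast}\\
\partial_t(\theta_\e+L\chi_\e)-\dive\big(K(\chi_\e)\nabla\theta_\e\big)&=g&&\text{in }S\times\Omega,\label{eq:heat}\\
v_\e&=\e G(\theta_\e)&&\text{on }\Gamma_\e(t),\label{eq:kin}
\end{alignat}
\end{subequations}
with $u_\e=0$ and zero heat flux on $\partial\Omega$, and $\theta_\e(0)=\theta_0$.
Here $e(u)$ is the symmetric gradient, $L$ the latent heat, $\Sigma$ the transformation stress, and $v_\e$ the normal velocity out of phase $1$.
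The conductivity is $K(\chi)=(1-\chi)K_0+\chi K_1$, and the stiffness $\mathcal C(\chi)$ and the expansion coefficient $\alpha(\chi)$ are defined in the same way.

The initial grains are parallel bodies of a compact set $Z\subset\R^d$, with random positions $y_k$ and random radii $r_k$.
With
\[
\psi_0(y)=\max\Big\{-1,\ \sup_k\max_{a\in Z}\big(r_k-|y-y_k-a|\big)\Big\},
\]
phase $1$ initially occupies the set $\{\psi_0(x/\e)>0\}$, whose indicator we call $\chi_{0,\e}$.
The grains may overlap, and there may be none.

New grains are born as points, at the rate $\e^{-d}N(\theta_\e)$ per unit volume.
To express this, let $\{(s_j,y_j,\zeta_j)\}$ be a Poisson process of unit intensity on $S\times\R^d\times(0,\infty)$, whose points we call \emph{candidates}.
The set $\mathcal N$ of \emph{nuclei} consists of points $z_j=(s_j,\e y_j)\in S\times\oO$ and satisfies
\begin{equation}\label{eq:nuc}
\{z_j:\ \zeta_j<N(\theta_\e(z_j))\}\subset\mathcal N\subset\{z_j:\ \zeta_j\le N(\theta_\e(z_j))\}.
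\end{equation}
A nucleus that falls inside phase $1$ has no effect.

\begin{remark}[Relation to \cite{EM}]
For $G(\theta)=\theta$, \cref{eq:kin} is the kinetic law of \cite{EM} without the cell average.
Unlike there, both phases conduct heat and carry stress.
We omit the surface stress of \cite{EM}, since the curvature is not defined after grains have merged.
\end{remark}

\subsection{Motion of the phases}
We formulate \cref{eq:kin} by comparison with balls, in the spirit of the geometric notions of viscosity solution in \cite{Son,BS}.
The tolerance $\delta$ below is needed only for approximations.
Put $G_1=G$ and $G_0=-G$.

\begin{definition}[Motion]\label{def:motion}
Let $\theta\in C(\oS\times\oO)$, let $\mathcal N$ be finite, and let $0\le\delta<1$.
Disjoint sets $A_0(t),A_1(t)\subset\oO$, $t\in\oS$, form a \emph{motion with tolerance $\delta$} if $x\notin A_0(s)$ for all $(s,x)\in\mathcal N$ and the following holds.
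\begin{itemize}
\item[(M)] Let $i\in\{0,1\}$, $x\in\oO$, $\eta>\delta$, and let $r$ be Lipschitz on $[s,t]$ and positive on $(s,t]$.
Suppose that
\[
r'(t')\le\e\big(G_i(\theta(t',y))-\eta\big)
\]
for almost all $t'$ and all $y$ in the closed tube $\dist(x,y)\le r(t')+2\delta$.
If $i=0$, suppose that this tube contains no nucleus.
Suppose finally that either $r(s)>0$ and $B_{r(s)+2\delta}(x)\subset A_i(s)$, or $r(s)=0$ and $x\notin A_{1-i}(s)$.
Then $B_{r(t)-2\delta}(x)\subset A_i(t)$.
\end{itemize}
\end{definition}

The interface is $\Gamma_\e(t)=\oO\setminus(A_0(t)\cup A_1(t))$.
Where it is smooth and $\delta=0$, touching it with balls from both sides shows that (M) is \cref{eq:kin}.
The case $r(s)=0$ says that even a single point of a phase grows when the temperature favors it.
If $V\ge1+\max|G(\theta)|$, then (M) with $r'=-\e V$ gives finite speed of propagation:
\begin{equation}\label{eq:FS}
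B_a(x)\subset A_i(s)\quad\Longrightarrow\quad B_{a-\e V(t-s)-4\delta}(x)\subset A_i(t).
\end{equation}
For $i=0$, this requires that $[s,t]\times\overline{B_a(x)}$ contains no nucleus.

\subsection{Additional auxiliary results}
Let $\mathcal K(t,x)$ be measurable and symmetric, with fixed ellipticity bounds, and let $\cL=\partial_t-\dive(\mathcal K\nabla\,\cdot\,)$.
Equations and inequalities for $\cL$ include the no-flux condition, that is, test functions need not vanish on $\partial\Omega$.
In the next lemma, $v$ is continuous up to $\partial\Omega$ and locally square integrable in time with values in $H^1(\Omega)$, and $F\ge0$ is a constant.

\begin{lemma}[Parabolic estimates]\label{lem:par}
\leavevmode
\begin{itemize}
\item[$(i)$] The Green function $H\ge0$ of $\cL$ satisfies $\int_\Omega H(t,x;s,y)\di y=1$.
For $0<t-s\le1$,
\[
H(t,x;s,y)\le C(t-s)^{-d/2}e^{-c\dist(x,y)^2/(t-s)},
\]
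and $H\ge c(t-s)^{-d/2}$ if in addition $\dist(x,y)^2\le4(t-s)$.
\item[$(ii)$] If $\cL v\le\nu$ for a measure $\nu\ge0$, then for $s<t$ and almost all $x$,
\[
v(t,x)\le\int_\Omega H(t,x;s,y)v(s,y)\di y+\int_{\{s<t'<t\}}H(t,x;z')\di\nu(z').
\]
\item[$(iii)$] If $|v|\le M$ and $|\cL v|\le F$ after time $t_0-s$, where $s\le1$, then
$|v(z)-v(z')|\le C(M+sF)\big(\pd(z,z')/\sqrt s\big)^\sigma$ for $t,t'\ge t_0-s/2$.
\item[$(iv)$] If $v\ge0$ and $\cL v\le F$, then $\sup_{Q_\rho}v\le C|Q_{2\rho}|^{-1}\int_{Q_{2\rho}}v+CF\rho^2$ for $\rho\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts $(i)$, $(iii)$ and $(iv)$ are the estimates of Nash, Moser and Aronson \cite{Mos,Aro}.
They extend to $\partial\Omega$ by flattening and even reflection; see \cite{Stu} for an intrinsic formulation.
Part $(ii)$ follows by testing with nonnegative solutions of the adjoint equation.
\end{proof}

The next lemma is the standard volume bound for porous sets.
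We write $\Pi_r$ for the open $r$-neighborhood of a set $\Pi$ in $\oO$ or in $\R^d$.

\begin{lemma}[Porous sets]\label{lem:porous}
Let $a\in(0,1)$ and $0<r_1\le r_2\le1$.
Suppose that for all $x\in\Pi$ and $r\in[r_1,r_2]$, the set $B_r(x)\setminus\Pi$ contains a ball of radius $ar$.
Then $|\Pi_{r_1}|\le C(r_1/r_2)^\sigma|\Pi_{r_2}|$, where $C$ and $\sigma$ depend on $a$.
\end{lemma}
\begin{proof}
Take a maximal $2r$-separated subset $\{x_i\}$ of $\Pi$.
The balls $B_{3r}(x_i)$ cover $\Pi_r$.
The balls $B_r(x_i)$ are disjoint, and each contains a ball of radius $ar/2$ in $\Pi_r\setminus\Pi_{ar/2}$.
Hence $|\Pi_{ar/2}|\le(1-c)|\Pi_r|$, and we iterate.
\end{proof}

Finally, we recall some facts from stochastic homogenization \cite[Chapters 7 and 12]{JKO}.
Let $X$ be a stationary ergodic field with values in $\{0,1\}$.
For $\xi\in\R^d$, the corrector field $P_\xi$ minimizes $\E[K(X)P\cdot P]$ among stationary square integrable gradient fields with mean $\xi$, and $K(X)P_\xi$ is divergence free.
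For a symmetric matrix $\xi$, we define $P_\xi$ in the same way, with $\mathcal C$ and symmetric gradients.
The effective coefficients depend only on the law of $X$ and are given by
\begin{equation}\label{eq:eff}
\begin{gathered}
\phi=\E X,\qquad K^*\xi=\E[K(X)P_\xi],\qquad \mathcal C^*\xi=\E[\mathcal C(X)P_\xi],\\
\alpha^*:\xi=\E[\alpha(X)\operatorname{tr}P_\xi],\qquad \Sigma^*:\xi=\E[X\Sigma:P_\xi].
\end{gathered}
\end{equation}
The tensors $K^*$ and $\mathcal C^*$ are symmetric and uniformly elliptic.
By the ergodic theorem, every stationary field $Y$ with finite $p$-th moment, $p\in\{1,2\}$, satisfies $Y(\cdot/\e)\rightharpoonup\E Y$ in $L^p(\Omega)$ almost surely.

\begin{lemma}[Change of the medium]\label{lem:change}
If $X$ and $X'$ are jointly stationary, then $\E|P'_\xi-P_\xi|^2\le C\,\E[1_{X\ne X'}|P_\xi|^2]$.
For $\xi\in\R^d$, the same bound holds for $|\xi\cdot(K^{*\prime}-K^*)\xi|$.
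\end{lemma}
\begin{proof}
Test the difference of the two corrector equations with $P'_\xi-P_\xi$.
Then use
\[
\xi\cdot K^{*\prime}\xi=\E[K(X')P_\xi\cdot P_\xi]-\E[K(X')(P_\xi-P'_\xi)\cdot(P_\xi-P'_\xi)].\qedhere
\]
\end{proof}

\section{Assumptions and weak formulations}\label{sec:weak}
The data are subject to the following conditions.
\begin{enumerate}
\item[\textbf{(A1)}] $L>0$ and $\alpha_0,\alpha_1\in\R$. The matrix $\Sigma$ is symmetric, and $K_0,K_1$ are symmetric and positive definite. The tensors $\mathcal C_0,\mathcal C_1$ have the usual symmetries and are positive definite on symmetric matrices.
\item[\textbf{(A2)}] $G$ and $N$ are locally Lipschitz, $\vartheta G(\vartheta)>0$ for $\vartheta\ne0$, $N\ge0$, and $N=0$ on $(-\infty,0]$.
\item[\textbf{(A3)}] $f\in L^2(S\times\Omega)^d$ and $g\in L^\infty(S\times\Omega)$. The function $\theta_0\in H^1(\Omega)\cap C(\oO)$ has a bounded weak Neumann Laplacian.
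\item[\textbf{(A4)}] The points $y_k$ form a stationary ergodic process, possibly empty, with mutual distances bounded below by a positive constant. The radii $r_k$ are i.i.d.\ with a bounded density supported in $[r_*,r^*]\subset(0,\infty)$. Points, radii and candidates are independent.
\end{enumerate}
We fix $M>\|\theta_0\|_\infty+T\|g\|_\infty$ and set $V=1+\max_{[-M,M]}|G|$.
The next assumption is used only for the uniqueness of the limit.
\begin{enumerate}
\item[\textbf{(A5)}] $\partial\Omega$ is of class $C^2$ and $K_1-K_0$ is positive or negative semidefinite. Moreover, either $N$ vanishes near $0$, or $\theta_0,g\ge0$ and $N\le CG$ on $[0,M]$.
\end{enumerate}

\begin{remark}[Examples]
Assumption (A4) covers a pure parent phase.
It also covers a randomly shifted periodic array of $C^2$ inclusions whose sizes carry an arbitrarily small random perturbation.
The rate $G$ need not be monotone.
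The condition on the conductivities in (A5) holds for isotropic phases.
\end{remark}

\begin{definition}[Weak solution]\label{def:sol}
Fix a realization of the grains and candidates.
A \emph{weak solution} consists of $\theta_\e\in C(\oS\times\oO)\cap L^2(S;H^1(\Omega))$, $u_\e\in L^2(S;H_0^1(\Omega)^d)$, a measurable $\chi_\e\colon\oS\times\oO\to[0,1]$, and sets $A_0(t),A_1(t),\mathcal N$ with the following properties.
\begin{itemize}
\item[$(i)$] The nuclei satisfy \eqref{eq:nuc}, the sets $A_i$ form a motion with tolerance $0$, and $\chi_\e(t)=i$ on $A_i(t)$.
\item[$(ii)$] $\theta_\e(0)=\theta_0$, $\{\psi_0(\cdot/\e)>0\}\subset A_1(0)$ and $\{\psi_0(\cdot/\e)<0\}\subset A_0(0)$.
\item[$(iii)$] If $\chi_\e$ is extended by $\chi_{0,\e}$ to $t<0$, then $\mu=\partial_t\chi_\e$ is a finite measure and $\theta_\e\mu\ge0$.
\item[$(iv)$] \Cref{eq:elast} holds weakly, and for all smooth $\varphi$ with $\varphi(T)=0$,
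\[
\int_S\!\int_\Omega\big(K(\chi_\e)\nabla\theta_\e\cdot\nabla\varphi-(\theta_\e+L\chi_\e)\partial_t\varphi-g\varphi\big)\di x\di t=\int_\Omega(\theta_0+L\chi_{0,\e})\varphi(0)\di x.
\]
\end{itemize}
For $0<\delta<1$, a \emph{$\delta$-solution} is defined in the same way, with tolerance $\delta$ in $(i)$ and the additional bound $|\partial_t\chi_\e|\le\e V/\delta$.
Weak solutions are also called $0$-solutions.
\end{definition}

Condition $(iii)$ is the second law of thermodynamics.
For smooth interfaces it follows from $\theta_\e v_\e\ge0$.
The displacement is determined by $(\theta_\e,\chi_\e)$ through Korn's inequality and the Lax--Milgram lemma.

\section{Analysis of the $\e$-problem}\label{sec:analysis}
In this section we construct weak solutions and show that their temperatures are equicontinuous.
The argument has three parts.
\begin{itemize}
\item[$(i)$] \emph{Latent heat.} Where the temperature has mostly stayed above a level $k>0$, the interface is porous and exchanges little heat.
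\item[$(ii)$] \emph{Continuity.} Where little heat is exchanged, the temperature cannot drop. An iteration of these two facts gives the modulus of continuity.
\item[$(iii)$] \emph{Approximation.} An explicit scheme produces $\delta$-solutions, which converge as $\delta\to0$.
\end{itemize}
We drop the index $\e$.
By the law of large numbers, almost surely at most $C\e^{-d}$ candidates satisfy $\e y_j\in\oO$ and $\zeta_j\le\max_{[-M,M]}N$, for all $\e\le1$.
We fix such a realization.
The constants depend on it only through this bound, and they do not depend on $\delta$ or on the solution.

For $t<0$ we freeze $\theta$ and the sets $A_i$ at their initial values, and put $\mathcal K=I$ and $g=-\Delta\theta_0$.
With $\mathcal K=K(\chi)$ for $t>0$, we then have $\cL\theta=g-L\mu$ on $(-\infty,T)\times\oO$.
Positive and negative parts are denoted by superscripts $\pm$.

\subsection{Tracking of the interface and estimates}
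\begin{lemma}[Energy estimates]\label{lem:energy}
Every $\delta$-solution, $\delta\ge0$, satisfies
\begin{equation}\label{eq:sub}
\cL\theta^\pm+L\mu^\pm\le g^\pm .
\end{equation}
In particular $|\theta|\le M$, and $\theta\ge0$ if $\theta_0,g\ge0$.
The total variation of $\mu$ and the norm of $\nabla\theta$ in $L^2(S\times\Omega)$ are at most $C$.
For $\gamma>0$ and $\rho\le1$,
\begin{equation}\label{eq:mass}
\int_{\{|\theta|<\gamma,\ t>0\}}|\nabla\theta|^2\le C\gamma,\qquad
\mu^\pm(Q_\rho)\le C\rho^d\Big(\sup_{Q_{2\rho}}\theta^\pm+\rho^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
Since $\theta$ is continuous, mollification in time gives the chain rule
\[
\cL\beta(\theta)+\beta''(\theta)\mathcal K\nabla\theta\cdot\nabla\theta=\beta'(\theta)(g-L\mu)\qquad(\beta\in C^2(\R)).
\]
Take $\beta$ convex and let $\beta'$ tend to $1_{(0,\infty)}$, or to $1_{[0,\infty)}$.
Then $\cL\theta^+$ is a measure that lies below both $g^+-L1_{\theta>0}\mu$ and $g^+-L1_{\theta\ge0}\mu$.
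Because $\theta\mu\ge0$, the minimum of these two measures is $g^+-L\mu^+$.
The same argument applies to $-\theta$, which proves \eqref{eq:sub}.
The pointwise bounds follow from \cref{lem:par}$(ii)$, and the bound on $\mu$ follows by integration.
The gradient bounds follow from the chain rule with $\beta'(\theta)=\max\{-\gamma,\min\{\theta,\gamma\}\}$.
Finally, Caccioppoli's inequality gives $\int_{Q_{3\rho/2}}|\nabla\theta^\pm|^2\le C\rho^d(\sup_{Q_{2\rho}}\theta^\pm+\rho^2)^2$.
Testing \eqref{eq:sub} with a cut-off function yields the last estimate.
\end{proof}

Fix a level $k\in(0,M)$ and put
\[
c_k=\tfrac12\min\Big\{1,\min_{k\le|\vartheta|\le M}|G(\vartheta)|\Big\},\qquad C_1=V+8.
\]
From now on, $C$, $c$ and $\sigma$ may depend on $k$.
We write $\langle W\rangle_Q=|W\cap Q|/|Q|$.

\begin{lemma}[Latent heat in a small cylinder]\label{lem:latent}
Consider a $\delta$-solution with $\delta<c_k$.
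Let $n\ge1$ be an integer and let $\tau=4^n\rho^2\le\rho\le1$.
Let $W$ be a measurable set that contains every $(t',x')$ for which $\theta(t',\cdot)\le k$ somewhere in $\overline{B_{C_1\tau}(x')}$.
Then, for $z=(t,x_0)$,
\[
\frac{\mu^+(Q_\rho(z))}{\rho^d}\le C\Big(2^{-\sigma n}+\Big(\frac\tau\rho\Big)^\sigma+\sup_{Q_{2\rho}(z)}\theta^-+\sum_{i=n}^{2n}\langle W\rangle_{(t-2^i\rho^2,\,t)\times B_\rho(x_0)}\Big).
\]
The same holds with $(\theta,\mu)$ replaced by $(-\theta,-\mu)$.
\end{lemma}
\begin{proof}
Since $\mu^+=\mu+\mu^-$, by \eqref{eq:mass} it suffices to estimate $\mu(Q_\rho)$.
Put $s=2^n\rho^2$.
If $\delta>\e s$, then $|\partial_t\chi|\le V/s$ and $\mu(Q_\rho)\le C2^{-n}\rho^d$.
So assume $\delta\le\e s$.

Let $\mathcal A$ be the set of $x\in B_\rho(x_0)$ that do not stay in one and the same $A_i$ throughout $[t-s,t]$.
As $\chi(\cdot,x)$ takes values in $[0,1]$ and is constant on this interval for $x\notin\mathcal A$, we have $\mu(Q_\rho)\le|\mathcal A|$, where $|\cdot|$ is the outer measure.
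We first discard the points within distance $C_1\e\tau$ of the position of a nucleus.
Their volume is at most $C\e^{-d}(\e\tau)^d=C\rho^d(\tau/\rho)^d$.
Nuclei then play no role below, so the argument is symmetric in the two phases.

\emph{Case $t\le\tau$.}
By \eqref{eq:FS}, the remaining points of $\mathcal A$ lie within $C_1\e\tau$ of the set $\{\psi_0(\cdot/\e)=0\}$.
Each point of this set lies on the boundary of a Euclidean ball of radius $\e r_*$ on which $\psi_0(\cdot/\e)>0$.
Apply \cref{lem:porous} in $\R^d$ to the part of this set near $x_0$, with $r_1=2C_1\e\tau$ and $r_2=c\e\rho$.
This gives the bound $C\rho^d(\tau/\rho)^\sigma$, which is trivial if $r_1>r_2$.

\emph{Case $t>\tau$.}
Put $\kappa=c_k/(4V+8)$.
We also discard those $x$ for which, for some $i\in\{n,\dots,2n\}$, the times $t'$ with $(t',x)\in W$ fill more than the fraction $\kappa$ of $(t-2^i\rho^2,t)$.
By Chebyshev's inequality, their volume is at most $C\rho^d$ times the sum in the statement.
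Let $\Pi$ be what is left of $\mathcal A$.

Take $x\in\Pi$ and $s'=2^i\rho^2\in[s/\kappa,\tau]$.
Define $v(t')=-V$ if $(t',x)\in W$ and $v(t')=c_k$ otherwise, so that $v\le G(\theta)-c_k$ on $B_{C_1\tau}(x)$.
The function $J(t')=\int_{t-s'}^{t'}v$ satisfies $J(t-s)\ge(c_k-(V+2)\kappa)s'>0$.
Let $t_1<t-s$ be its last minimum point on $[t-s',t-s]$, and set $r=\e(J-J(t_1))$.
Then $r>0$ on $(t_1,t]$, and on $[t-s,t]$ we have
\[
r-2\delta\ge\e\big(c_k-(2V+4)\kappa\big)s'=\tfrac12\e c_ks'.
\]
Since $x\in\mathcal A$, the point $x$ is outside $A_0$ at some time in $[t-s,t]$.
By \eqref{eq:FS}, there is $y\notin A_0(t_1)$ with $\dist(x,y)\le(V+5)\e s'$.
Now (M) shows that $B_{\e c_ks'/2}(y)\subset A_1$ throughout $[t-s,t]$.
This ball therefore lies in $B_{C_1\e s'}(x)\setminus\Pi$.
So $\Pi$ is porous at all scales between $C\e s$ and $\e\tau$, and \cref{lem:porous} gives $|\Pi|\le C2^{-\sigma n}\rho^d$.
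\end{proof}

\subsection{Continuity of the temperature}
The difficulty in using \cref{lem:latent} is that $W$ must contain a \emph{neighborhood} of $\{\theta\le k\}$.
A tiny spot of low temperature has negligible volume but can still stop a front.
The required neighborhood is, however, much smaller than the cylinder.
This lets us transfer information from the scale $R^{3/2}$ to the larger scale $R^{5/4}$ with a summable loss.

\begin{theorem}[Uniform modulus of continuity]\label{thm:cont}
For every $k\in(0,M)$ there are $C_k,\beta_k>0$, independent of $\e$ and $\delta$, such that every $\delta$-solution with $0\le\delta<c_k$ satisfies
\[
|\theta(z)-\theta(z')|\le2k+C_k|\log\pd(z,z')|^{-\beta_k}\qquad\big(z,z'\in\oS\times\oO,\ \pd(z,z')\le\tfrac12\big).
\]
\end{theorem}
\begin{proof}
Let $\Phi(r)$ be the supremum of $\max\{\theta,k\}$ over all points within parabolic distance $r$ of $\{\theta\le k\}$, which we may assume to be nonempty.
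We claim that, for some $\beta>0$ and all $R\le R_1(k)$,
\begin{equation}\label{eq:claim}
\Phi(R^{5/4})\le\Phi(R^{3/2})+C|\log R|^{-\beta}.
\end{equation}
By continuity, $\Phi(0+)=k$.
Summing \eqref{eq:claim} along the scales $r^{(6/5)^j}$, $j\ge0$, then gives $\Phi(r)\le k+C|\log r|^{-\beta}$.
The constants below also work for every level in $[k,M)$.
Choosing the level $\max\{k,\theta(z')\}$ yields $\theta^+(z)\le\theta^+(z')+k+C|\log\pd(z,z')|^{-\beta}$.
The same argument applies to $-\theta$, and the theorem follows.

To prove \eqref{eq:claim}, fix $\sigma$ such that \cref{lem:par,lem:latent} hold, and set
\[
\Lambda=|\log R|,\quad n=\Big\lceil\frac{\log_2\Lambda}{8d}\Big\rceil,\quad J=\Big\lfloor\frac{\sigma n}{3d+1}\Big\rfloor,\quad \lambda=2^{-J},\quad \varsigma=\frac\sigma8,\quad \gamma=\lambda^{\varsigma/(2d+2)}.
\]
For small $R$ we have $\Lambda^{-1/4}\le\lambda\le\gamma\le C\Lambda^{-\beta}$ with some $\beta>0$.
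Put $\ell=\Phi(R^{3/2})$ and $W=\{\theta\le\ell\}$.
This set is admissible in \cref{lem:latent} whenever $\tau\le R^2$.
Suppose that $\Phi(R^{5/4})>\ell+\gamma$.
Then there is $z_0=(t_0,x_0)$ with $\theta(z_0)\le k$ such that $m(r)=\max\{\theta(z):\pd(z,z_0)\le r\}$ satisfies $m(R^{5/4})\ge\ell+\gamma$.
We show that $W$ has density zero at $z_0$.
This is a contradiction, because $W$ contains a neighborhood of $z_0$.

$(i)$ \emph{A scale on which $W$ is small in the past.}
The interval $[R^{5/4},R]$ contains $\lfloor\Lambda/(4\log\Lambda)\rfloor$ consecutive intervals of the form $[r,\Lambda r]$.
For one of them, $m(\Lambda r)-m(r)\le\Lambda^{-1/2}$.
Fix this $r$, write $m=m(r)\ge\ell+\gamma$, and choose $z_1$ with $\pd(z_1,z_0)\le r$ and $\theta(z_1)=m$.
For $4r^2\le s\le\Lambda r^2$, let
\[
\Theta_s^\pm(z)=\int_\Omega H(z;t_0-s,y)\theta^\pm(t_0-s,y)\di y.
\]
By \eqref{eq:sub}, $\theta^\pm\le\Theta_s^\pm+Cs$ at times between $t_0-s$ and $t_0+r^2$.
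In particular, $\Theta_s^+(z_1)\ge m-Cs$.
On $B_{\Lambda r}(x_0)$ we have $\theta^+(t_0-s)\le m+\Lambda^{-1/2}$, and outside this ball $H(z_1;t_0-s,\cdot)$ has mass at most $Ce^{-c\Lambda}$.
Hence
\[
\int_\Omega H(z_1;t_0-s,y)\big(m-\theta^+(t_0-s,y)\big)^+\di y\le C\Lambda^{-1/2}.
\]
Now $\theta^-\le(M/k)(m-\theta^+)^+$, and $m-\theta^+\ge\gamma$ on $W$.
With the lower bound for $H$, we obtain
\begin{equation}\label{eq:past}
\Theta_s^-(z_1)\le C\Lambda^{-1/2},\qquad \big|\{y\in B_{\sqrt s}(x_0):(t_0-s,y)\in W\}\big|\le C\Lambda^{-1/4}s^{d/2}.
\end{equation}

$(ii)$ \emph{The latent heat is small up to time $t_0$.}
We apply \cref{lem:latent} at $z_0$ with $\rho_*=r/\lambda^2$ and $\tau=4^n\rho_*^2\le\Lambda r^2$.
Here $\tau/\rho_*\le R$.
By \eqref{eq:past} and \cref{lem:par}$(iii)$, $\theta^-\le\Theta_\tau^-+C\tau\le C2^{-\sigma n}$ on $Q_{2\rho_*}(z_0)$.
In the $i$-th term of the sum, the times after $t_0-\rho_*^2$ contribute at most $2^{-i}$.
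By \eqref{eq:past}, the earlier times contribute at most $C2^{nd}\Lambda^{-1/4}\le C\Lambda^{-1/8}$.
So the sum is at most $C2^{-n}$.
Since $2^{-\sigma n}\le\lambda^{3d+1}$, we get
\begin{equation}\label{eq:start}
\mu^+(Q_{\rho_*}(z_0))\le C\lambda^{3d+1}\rho_*^d=C\lambda(\lambda r)^d.
\end{equation}

$(iii)$ \emph{Points of $W$ need latent heat nearby.}
Take $s=(r/\lambda)^2$.
By \eqref{eq:past} and \cref{lem:par}$(iii)$, $\Theta_s^+-\Theta_s^-\ge m-C\lambda^\sigma$ on $Q_r(z_0)$.
\Cref{lem:par}$(ii)$, applied to $-\theta$, gives for almost all $z\in Q_r(z_0)$
\[
\theta(z)\ge m-C\lambda^\sigma-L\int_{\{t_0-s<t'<t\}}H(z;z')\di\mu^+(z').
\]
We have $H(z;z')\le C(t-t')\pd(z,z')^{-d-2}\le C\pd(z,z')^{-d}$, and $\mu^+(Q_\rho)\le C\rho^d$ for all $\rho$ by \cref{lem:energy}.
Summing over dyadic shells, the complement of $Q_{\rho_*}(z_0)$ contributes at most $Cs/\rho_*^2=C\lambda^2$ to the integral.
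By \eqref{eq:start}, the set $Q_{\rho_*}(z_0)\setminus Q_{\lambda r}(z)$ contributes at most $C\lambda$.
As $\lambda^\sigma=o(\gamma)$, it follows that
\begin{equation}\label{eq:pot}
\int_{Q_{\lambda r}(z)}\pd(z,z')^{-d}\di\mu^+(z')\ge c\gamma\qquad\text{for almost all }z\in W\cap Q_r(z_0).
\end{equation}

$(iv)$ \emph{Iteration.}
For $j\ge J$, set
\[
\rho_j=2^{-j}r,\qquad D_j=\{z:\ t\le t_0,\ \pd(z,z_0)\le2^{-j/4}r\},\qquad a_j=\sup_{z\in D_j}\rho_j^{-d}\mu^+(Q_{\rho_j}(z)).
\]
We prove by induction that $a_j\le2^{-\varsigma j}$.
For $j=J$ this follows from \eqref{eq:start}.
Assume it up to $j$.
For $z\in D_j$, the part of the integral in \eqref{eq:pot} outside $Q_{\rho_{j+1}}(z)$ is at most $C\sum_{i=J}^ja_i\le C\lambda^\varsigma=o(\gamma)$.
Thus, if $Q=Q_{\rho_{j+1}}(\hat z)\subset D_j$, then almost every $z\in W\cap Q$ satisfies
\[
\int_{Q_{\rho_j}(\hat z)}\pd(z,z')^{-d}\di\mu^+(z')\ge c\gamma/2 .
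\]
We have $\int_Q\pd(z,z')^{-d-1}\di z\le C\rho_j$.
The inequalities of Chebyshev and Minkowski in $L^{1+1/d}(Q)$, together with $\gamma\ge2^{-\varsigma j/(2d+2)}$, now give
\begin{equation}\label{eq:dens}
\langle W\rangle_Q\le C(a_j/\gamma)^{1+1/d}\le b_j:=C2^{-\varsigma j(1+\frac1{2d})}.
\end{equation}

Let $z\in D_{j+1}$, and apply \cref{lem:latent} with $\rho=\rho_{j+1}$ and with $\lfloor j/4\rfloor$ in place of $n$.
The corresponding $\tau$ satisfies $\sqrt\tau\le2^{-3j/4}r$ and $\tau/\rho\le2^{-j/2}$.
Since $J$ is large, all points before $z$ and within distance $2^{-3j/4}r$ of it belong to $D_j$.
The cylinders in the sum are stacks of cylinders as in \eqref{eq:dens}, and $Q_{4\rho}(z)$ is covered by a bounded number of such cylinders.
So each term of the sum is at most $b_j$.
Because $\{\theta<0\}\subset W$, \cref{lem:par}$(iv)$ gives $\sup_{Q_{2\rho}(z)}\theta^-\le Cb_j+C\rho^2$.
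Therefore, if $R$ is small,
\[
a_{j+1}\le C\big(2^{-\sigma j/4}+jb_j\big)\le2^{-\varsigma(j+1)}.
\]
This completes the induction.
Taking $\hat z=z_0$ in \eqref{eq:dens} and letting $j\to\infty$ gives the contradiction.
\end{proof}

\subsection{Approximation argument}
The scheme below resembles the cellular automata used to simulate solidification.
A point starts to transform when a neighbor has finished doing so.

\begin{theorem}[Global existence]\label{thm:exist}
Almost surely, for every $\e\le1$ there is a weak solution on $S$.
Every weak solution has $\chi_\e\in\{0,1\}$ almost everywhere in $\{\theta_\e\ne0\}$.
\end{theorem}
\begin{proof}
We begin with the second statement.
Let $x\in\Gamma_\e(t)$ and $\theta(t,x)\ne0$.
By (M) with $r(t)=0$, the point $x$ lies in one of the phases for a short time after $t$.
Here we use that nuclei only occur where $\theta>0$.
For each $x$ there are thus only countably many such $t$, and so
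\begin{equation}\label{eq:sharp}
x\in A_0(t)\cup A_1(t)\quad\text{for almost all $(t,x)$ with }\theta(t,x)\ne0.
\end{equation}
By \cref{lem:energy}, we may assume that $G$ and $N$ are constant on each side of $[-M,M]$.

$(i)$ \emph{The scheme.}
Fix $\delta\in(0,1)$ and a time grid $\{t_n\}$ of mesh at most $\delta/(2\e V)$ that contains the finitely many relevant times $s_j$.
Start from $\theta_0$ and $\chi_{0,\e}$.
At time $t_n$, first set $\chi=1$ at each candidate $z_j$ with $s_j=t_n$ and $\zeta_j<N(\theta(z_j))$, and call the resulting function $\chi_n$.
Let $G^n(x)=G(\theta(t_n,x))$ if this number has modulus at least $\delta/2$, and $G^n(x)=0$ otherwise.
For $t\in[t_n,t_{n+1}]$, put $q=\e(t-t_n)G^n(x)/\delta\in[-\frac12,\frac12]$.
If $q\ge0$, define
\[
\chi(t,x)=\begin{cases}\min\{1,\chi_n(x)+q\}&\text{if }\chi_n(x)>0,\\[2pt]
\big(\sup_{B_\delta(x)}\chi_n+q-1\big)^+&\text{if }\chi_n(x)=0.\end{cases}
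\]
If $q<0$, apply the same rule to $1-\chi$ and $-q$.
Then solve the linear equation \eqref{eq:heat} on $[t_n,t_{n+1}]$, and set $A_i(t)=\{\chi(t)=i\}$.

Since $|\partial_t\chi|\le\e V/\delta$, \cref{lem:par} gives a modulus of continuity for $\theta$ that does not depend on the grid.
We choose the grid so fine that $G(\theta)$ changes by less than $\delta/2$ in each step.
Then $|G^n-G(\theta)|\le\delta$, and $G^n$ has the sign of $\theta$ wherever it is nonzero.
Hence $\theta\,\partial_t\chi\ge0$.

$(ii)$ \emph{The scheme satisfies (M).}
By symmetry we take $i=1$; for $i=0$, nuclei outside the tube do not meet the barrier below.
Let $x$ and $r$ be as in (M).
Let $m(y)$ be the least number of steps of length less than $\delta$ that lead from $x$ to $y$.
Write $[a]$ for the projection of $a\in\R$ onto $[0,1]$.
We claim that
\begin{equation}\label{eq:barrier}
\chi(t',y)\ge[r(t')/\delta-m(y)]\qquad(s\le t'\le t).
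\end{equation}
The right-hand side equals $1$ on $B_{r(t')-2\delta}(x)$, so this implies (M).

Consider first the step $[t_n,t_{n+1})$ that contains $s$.
Within a step, $r$ increases by at most $\delta/2$.
If $r(s)>0$, then $\chi_n\ge\frac12$ on $B_{r(s)+2\delta}(x)$, so $\chi=1$ on $B_{r(s)+\delta}(x)$ for the rest of the step.
If $r(s)=0$, the barrier vanishes for $y\ne x$.
Moreover $\chi(s,x)>0$ and $0<r(t')\le\e G^n(x)(t'-s)$, so $\chi(t',x)\ge r(t')/\delta$.
In both cases \eqref{eq:barrier} holds in this step.

Now assume \eqref{eq:barrier} at a grid time $t_n>s$.
Let $y$ be a point where the barrier is positive at $t'\in[t_n,t_{n+1}]$.
Then $y$ lies in the tube during $[t_n,t']$, so $r(t')-r(t_n)\le\delta q$.
With $a=r(t_n)/\delta-m(y)$, it suffices to show $\chi(t',y)\ge[a+q]$.
This is immediate if $q\ge0$ and $\chi_n(y)>0$, or if $q<0$ and $\chi_n(y)<1$.
If $q\ge0$ and $\chi_n(y)=0$, then $a\le0$ and $y\ne x$.
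Some point of $B_\delta(y)$ is one step closer to $x$ and has $\chi_n\ge a+1$, so $\chi(t',y)\ge(a+q)^+$.
If $q<0$ and $\chi_n(y)=1$, then $\chi_n\ge[a-1]$ on $B_\delta(y)$, so
\[
\chi(t',y)=\min\Big\{1,\ 1+q+\inf_{B_\delta(y)}\chi_n\Big\}\ge[a+q].
\]
We have thus constructed a $\delta$-solution $(\theta^\delta,\chi^\delta,A_i^\delta)$.

$(iii)$ \emph{The limit $\delta\to0$.}
By \cref{thm:cont,lem:energy}, along a subsequence $\theta^\delta\to\theta$ uniformly and weakly in $L^2(S;H^1(\Omega))$, $\chi^\delta\rightharpoonup\chi$, $\mu^\delta\rightharpoonup\mu$, and $\mathcal N$ is constant.
The conditions \eqref{eq:nuc} and $\theta\mu\ge0$ pass to the limit.

The functions $\varrho_i^\delta(t,x)=\min\{1,\dist(x,\oO\setminus A_i^\delta(t))\}$ are $1$-Lipschitz in $x$.
By \eqref{eq:FS}, between nucleation times $\varrho_i^\delta+\e Vt$ is nondecreasing in $t$ up to an error $4\delta$.
By Helly's theorem, we may assume $\varrho_i^\delta\to\varrho_i$ everywhere.
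Put $A_i(t)=\{\varrho_i(t)>0\}$.
Compact subsets of $A_i(t)$ lie in $A_i^\delta(t)$ for small $\delta$, and every $x\notin A_i(t)$ is a limit of points $x^\delta\notin A_i^\delta(t)$.
So we may take $\chi=i$ on $A_i$, and the conditions at $t=0$ and at the nuclei hold.
Property (M) follows from the corresponding property of $A_i^\delta$ with margin $\eta/2$.
We apply it to a slightly smaller radius if $r(s)>0$, and to the centers $x^\delta$ if $r(s)=0$.

By \eqref{eq:sharp}, which uses only (M) and \eqref{eq:nuc}, $\chi^\delta\to\chi$ almost everywhere in $\{\theta\ne0\}$.
By \eqref{eq:mass}, $\nabla\theta^\delta\to0$ in $L^2(\{\theta=0\})$.
Hence $K(\chi^\delta)\nabla\theta^\delta\rightharpoonup K(\chi)\nabla\theta$, and \cref{eq:heat} passes to the limit.
\end{proof}

\section{Homogenization}\label{sec:hom}
By \cref{thm:cont}, the temperature is nearly constant in space on the scale of the grains.
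We first describe the microstructure generated by a spatially constant temperature and show that it is stable.
We then pass to the limit and study the limit problem.

\subsection{Cell dynamics}
For a $1$-Lipschitz function $\psi$ on $\R^d$ and $b\ge0$, define the dilation and the erosion
\[
\cD_b\psi(y)=\max_{|y'-y|\le b}\psi(y'),\qquad \cD_{-b}\psi(y)=\min_{|y'-y|\le b}\psi(y').
\]
Given a step function $v(t)$, we evolve $\psi$ by applying $\cD_{v\Delta t}$ on each step of length $\Delta t$.
We have $\cD_a\cD_b=\cD_{a+b}$ for $ab\ge0$, and $\|\cD_a\psi-\cD_b\tilde\psi\|_\infty\le|a-b|+\|\psi-\tilde\psi\|_\infty$.
Hence two such evolutions satisfy
\begin{equation}\label{eq:contr}
\|\psi(t)-\tilde\psi(t)\|_\infty\le\|\psi(0)-\tilde\psi(0)\|_\infty+\|v-\tilde v\|_{L^1(0,t)}.
\end{equation}
The evolution thus extends to all bounded $v$.
It is the level-set flow $\partial_t\psi=v(t)|\nabla\psi|$, and it is monotone in $v$ and in $\psi(0)$.

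A \emph{history} is a function $\vartheta\in C(\oS;[-M,M])$.
It \emph{accepts} the candidates with $\zeta_j<N(\vartheta(s_j))$.
Let $\psi[\vartheta]$ start from $\psi_0$, evolve with the speed $G(\vartheta)$, and be replaced by $\max\{\psi,-|\cdot-y_j|\}$ at the time $s_j$ of each accepted candidate.
Since $\psi\ge-1$, the value at $y$ depends only on the finitely many grains and accepted candidates within distance $R_0=3VT+r^*+\max_{a\in Z}|a|+4$ of $y$.
So $\psi[\vartheta]$ is well defined, stationary and ergodic.
The limit microstructure is
\[
X[\vartheta](t,y)=1_{\{\psi[\vartheta](t,y)\ge0\}}.
\]
We denote its effective coefficients \eqref{eq:eff} by $\phi[\vartheta](t)$, $K^*[\vartheta](t)$, and so on.

The function $\psi$ equals $0$ inside the nucleated grains, so we also need a version that is positive there.
Fix $t$, and call the connected components of $\{\vartheta\ge0\}\cap[0,t]$ \emph{growth periods}.
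For an accepted candidate with $s_j<t$, let $b_j$ be the end of its growth period and let $\rho_j=\int_{s_j}^{b_j}G(\vartheta)$.
Define $\Psi$ like $\psi$, but insert the cone $\rho_j-|\cdot-y_j|$ at time $b_j$ instead of $-|\cdot-y_j|$ at time $s_j$.
All operations commute with $\min\{\cdot,0\}$.
Dilations commute with maxima, and $\cD_\rho(-|\cdot|)=\min\{0,\rho-|\cdot|\}$.
Therefore, almost surely,
\begin{equation}\label{eq:twoversions}
\min\{\Psi(t),0\}=\min\{\psi(t),0\}.
\end{equation}
Adding a constant to all the radii $r_k$ and $\rho_j$ adds this constant to $\Psi(t,y)$, as long as the value stays above $-1$.

\begin{lemma}[No fattening]\label{lem:nofat}
For every history and every $t$, $\Prob(\Psi(t,0)=0)=0$.
\end{lemma}
\begin{proof}
Condition on the positions of the grains and accepted candidates near $0$, and on the growth periods of the latter.
The radii are then independent, and each has a density.
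Indeed, on a growth period ending at $b$, the map $s\mapsto\int_s^bG(\vartheta)$ sends $G(\vartheta)\di s$ to Lebesgue measure, and $N(\vartheta)=0$ wherever $G(\vartheta)=0$.
The set of radii with $\Psi(t,0)=0$ meets each line in the direction $(1,\dots,1)$ at most once, so it is a null set.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Fix a history $\vartheta$ and $t\in S$.
For small $\eta>0$ there are stationary random sets $\mathcal E_\eta\subset\R^d$, with $\Prob(0\in\mathcal E_\eta)\to1$ as $\eta\to0$, such that the following holds for $|t'-t|\le\eta$.
\begin{itemize}
\item[$(i)$] Let $x/\e\in\mathcal E_\eta$, where $x\in\Omega$ has distance more than $R_0\e$ from $\partial\Omega$. If a weak solution satisfies $|\theta_\e-\vartheta|\le\eta$ on $\oS\times B_{R_0\e}(x)$, then $x\in A_i(t')$ with $i=X[\vartheta](t,x/\e)$.
\item[$(ii)$] If $\vartheta'$ is a history with $|\vartheta'-\vartheta|\le\eta$, then $X[\vartheta'](t',\cdot)=X[\vartheta](t,\cdot)$ on $\mathcal E_\eta$.
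\end{itemize}
\end{lemma}
\begin{proof}
With a large constant $C_2$, we say that $0\in\mathcal E_\eta$ if the following conditions hold for the candidates with $|y_j|\le R_0$:
\begin{itemize}
\item[(a)] $|\zeta_j-N(\vartheta(s_j))|>C_2\eta$, and no accepted candidate has $|s_j-t|\le\eta$;
\item[(b)] $\int_{s_j}^{t''}(G(\vartheta)-C_2\eta)>0$ for all $t''\in(s_j,b_j]$ and all accepted candidates with $s_j<t$;
\item[(c)] $|\Psi(t,0)|>C_2\eta$.
\end{itemize}
Other points are treated by translation.
Almost surely these conditions hold for small $\eta$.
For (b), note that $G(\vartheta)$ is positive at $s_j$ and nonnegative up to $b_j$.
For (c), use \cref{lem:nofat}.

To prove $(i)$, we rescale to $x=0$ and $\e=1$.
By (a), the nuclei in $B_{R_0}(0)$ are exactly the candidates accepted by $\vartheta$.
Choose a partition of $[0,t-\eta]$ that contains the times $s_j$ and $b_j$ in this interval.
If it is fine enough, there are step functions $v^\pm$ with $|v^\pm-G(\vartheta)|\le C\eta$ and
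\[
v^-+\eta\le G(\theta_\e)\le v^+-\eta\quad\text{in $B_{R_0}(0)$, on each closed step.}
\]
Set $v^\pm=0$ after $t-\eta$.
Build $\Psi^-$ like $\Psi$ but with the speed $v^-$, inserting cones of height $\int_{s_j}^{b_j}v^-$ at the times $\min\{b_j,t-\eta\}$.
Build $\psi^+$ like $\psi$ but with the speed $v^+$.
By \eqref{eq:contr}, at time $t-\eta$ these functions differ from $\Psi(t)$ and $\psi(t)$ by at most $C\eta$.

We claim that at each partition time, and within the domain of dependence of $B_1(0)$,
\[
\{\Psi^->0\}\subset A_1,\qquad\{\psi^+<0\}\subset A_0.
\]
This holds at time $0$.
It is preserved in each step by (M).
If the phase advances by $b\ge0$, we let a small ball contained in it grow by $b$.
If it retreats by $b$, we let a ball of radius slightly larger than $b$ shrink by $b$.
For $A_0$, these tubes contain no nuclei.
Indeed, a growing tube has $\theta_\e<0$, while a shrinking tube starts inside $\{\psi^+<0\}$ and ends in an arbitrarily small ball inside $\{\psi^+<0\}$, and nuclei occur only at partition times.
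It remains to consider the insertion of a cone into $\Psi^-$.
By (b), we can apply (M) from the point $(s_j,y_j)$ with $r(t'')=\int_{s_j}^{t''}v^-$.
So the ball on which the cone is positive lies in $A_1$.
This proves the claim.

By (c) and \eqref{eq:twoversions}, the ball $B_{3V\eta}(0)$ lies in $A_i(t-\eta)$ with $i=X[\vartheta](t,0)$.
Now \eqref{eq:FS} gives $(i)$.

For $(ii)$, the case $\Psi(t,0)<0$ follows from (a), (c) and \eqref{eq:contr}.
In the other case we repeat the argument above with $A_1=\{\psi[\vartheta']\ge0\}$.
This set has the ball property (M) for $i=1$.
Indeed, $\psi\ge0$ on a closed ball of radius $r\ge0$ around $y$ implies $\psi\ge\min\{0,r-|\cdot-y|\}$.
The evolution with speed $r'$ preserves this family of functions as long as $r\ge0$, as one sees by piecewise linear interpolation of $r$.
\end{proof}

\subsection{The limit problem}
For a function $\theta(t,x)$ we write $\phi[\theta](t,x)=\phi[\theta(\cdot,x)](t)$, and likewise for the other coefficients.

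\begin{theorem}[Homogenization limit]\label{thm:hom}
Assume (A1)--(A4).
Almost surely, every sequence of weak solutions with $\e\to0$ has a subsequence such that
\begin{gather*}
\theta_\e\to\theta\ \text{ uniformly on }\oS\times\oO\text{ and weakly in }L^2(S;H^1(\Omega)),\\
u_\e\rightharpoonup u\ \text{ in }L^2(S;H^1_0(\Omega)^d),\qquad \chi_\e\overset{*}{\rightharpoonup}\phi[\theta]\ \text{ in }L^\infty(S\times\Omega),\\
\int_S\!\int_\Omega\big|\chi_\e(t,x)-X[\theta(\cdot,x)](t,x/\e)\big|\di x\di t\to0.
\end{gather*}
The limit is a weak solution of
\begin{subequations}\label{eq:limit}
\begin{align}
-\dive\big(\mathcal C^*[\theta]e(u)-\theta\alpha^*[\theta]-\Sigma^*[\theta]\big)&=f,\\
\partial_t\big(\theta+L\phi[\theta]\big)-\dive\big(K^*[\theta]\nabla\theta\big)&=g,\label{eq:limitheat}
\end{align}
\end{subequations}
with $u=0$ and zero heat flux on $\partial\Omega$, $\theta(0)=\theta_0$, and initial phase fraction $\Prob(\psi_0(0)>0)$.
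\end{theorem}
\begin{proof}
$(i)$ \emph{The null set.}
Let $n\ge1$, and let $\pi=(\vartheta,t)$ consist of a history and a time in $S$.
Write $X_\pi=X[\vartheta](t,\cdot)$.
Let $P$ stand for any of its corrector fields, with $\xi$ in a fixed basis.
By \cref{lem:stab}, we can choose $\eta=\eta(\pi,n)$ such that
\begin{equation}\label{eq:bad}
\E\big[1_{\mathcal E_\eta^c}(1+|P|^2)\big]\le n^{-2}.
\end{equation}
By \cref{lem:stab}$(ii)$ and \cref{lem:change}, all effective coefficients vary by at most $C/n$ on the neighborhood
\[
U_\pi=\{(\vartheta',t'):\ \|\vartheta'-\vartheta\|_\infty<\eta,\ |t'-t|<\eta\}.
\]
In particular, they are continuous in $\pi$.
The space of pairs $\pi$ is separable, so for each $n$ countably many of these neighborhoods cover it.
We fix a realization for which the bound on the candidates in \cref{sec:analysis} holds, and for which the ergodic theorem holds for $1_{\{\psi_0>0\}}$ and for the countably many fields associated with these centers $\pi$.
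This choice does not depend on the solutions.

$(ii)$ \emph{Compactness and the microstructure.}
By \cref{thm:cont,lem:energy} and Korn's inequality, a subsequence of $(\theta_\e,u_\e)$ converges as stated.
We may also assume that $\chi_\e\rightharpoonup\chi$, that $q_\e=K(\chi_\e)\nabla\theta_\e\rightharpoonup q$, that the stresses converge weakly, and that $1+|\nabla\theta_\e|^2+|\nabla u_\e|^2$ converges to a finite measure $\mathfrak m$.

For each $n$, the open product sets $O_\pi=\{(t',x):(\theta(\cdot,x),t')\in U_\pi\}$ cover $S\times\Omega$.
On a compact subset of $O_\pi$, and for small $\e$, \cref{lem:stab} gives
\begin{equation}\label{eq:agree}
\chi_\e(t',x)=X_\pi(x/\e)=X[\theta(\cdot,x)](t',x/\e)\qquad\text{whenever }x/\e\in\mathcal E_\eta.
\end{equation}
By \eqref{eq:bad}, the remaining points have asymptotic density at most $n^{-2}$.
Thus $|\chi-\phi[\theta]|\le C/n$ on each $O_\pi$.
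With a partition of unity, we also see that the upper limit of the integral in the theorem is at most $Cn^{-2}$.
Letting $n\to\infty$ proves both statements on $\chi_\e$.

$(iii)$ \emph{The fluxes.}
We use oscillating test functions.
Let $\varphi=\varphi_1(t)\varphi_2(x)\ge0$ be smooth with compact support in $O_\pi$.
Put $P^\e=P_\xi(\cdot/\e)$ and $X^\e=X_\pi(\cdot/\e)$.
By \cref{eq:heat}, $\dive\int_S\varphi_1q_\e\di t$ is bounded in $L^2(\Omega)$.
The div--curl lemma, applied twice, gives
\[
\iint\varphi\,q_\e\cdot P^\e\to\iint\varphi\,q\cdot\xi,\qquad
\iint\varphi\,\nabla\theta_\e\cdot K(X^\e)P^\e\to\iint\varphi\,\nabla\theta\cdot K^*_\pi\xi.
\]
By \eqref{eq:agree}, the two integrands on the left differ by at most
\[
C\varphi\big(n\,1_{\mathcal E_\eta^c}(x/\e)|P^\e|^2+n^{-1}|\nabla\theta_\e|^2\big).
\]
In view of \eqref{eq:bad}, $|q-K^*[\theta]\nabla\theta|\le C\mathfrak m/n$ as measures on each $O_\pi$, and hence on $S\times\Omega$.
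Letting $n\to\infty$ gives $q=K^*[\theta]\nabla\theta$.

For the stress we argue in the same way with a symmetric matrix $\xi$.
Its divergence is $-f$.
Where \eqref{eq:agree} holds, its product with $P^\e$ equals
\[
e(u_\e):\mathcal C(X^\e)P^\e-\theta_\e\alpha(X^\e)\operatorname{tr}P^\e-X^\e\Sigma:P^\e.
\]
This expression converges in distributions to $(\mathcal C_\pi^*e(u)-\theta\alpha_\pi^*-\Sigma_\pi^*):\xi$, by the div--curl lemma and the uniform convergence of $\theta_\e$.
We can now pass to the limit in \cref{def:sol}$(iv)$.
\end{proof}

For uniqueness we need Lipschitz dependence of the coefficients on the history.
The usual shape derivative is not available, since the microstructure has cusps and corners.
We use instead the sprinkling idea of percolation theory: enlarging all grains slightly does no more than adding a few large ones.

\begin{lemma}[Lipschitz estimates]\label{lem:lip}
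Let $K_1-K_0$ be semidefinite and let $N\le C_NG$ on $[0,M]$.
Suppose that the histories $\vartheta$ and $\vartheta'$ each have at most $n$ growth periods with a nucleation rate that is not identically zero.
Then, for $t\le t'$,
\[
|\phi[\vartheta](t)-\phi[\vartheta'](t')|+|K^*[\vartheta](t)-K^*[\vartheta'](t')|\le C(1+n)\big(\|\vartheta-\vartheta'\|_{L^1(0,t)}+t'-t\big).
\]
\end{lemma}
\begin{proof}
Let $\Delta$ be a large multiple of the last bracket.
We may assume that $\Delta$ is small.
Let $F$ be $\phi$ or $\pm\xi\cdot K^*\xi$ with $|\xi|=1$, where the sign makes $F$ increasing in the microstructure.
By \cref{lem:change},
\begin{equation}\label{eq:sprinkle}
\Prob\big(X'(0)\ne X(0)\,\big|\,X\big)\le p\quad\Longrightarrow\quad|F(X')-F(X)|\le Cp.
\end{equation}

Let $\Psi$ belong to $(\vartheta,t)$, and let $X^\Delta$ be the indicator of $\{\Psi\ge-\Delta\}$.
This is the microstructure obtained by increasing all radii by $\Delta$.
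Consider the candidates accepted by $\vartheta'$ before $t'$ but not by $\vartheta$ before $t$.
They form a Poisson process of spatial intensity at most $\Delta$ that is independent of $\Psi$.
At distance more than $R_0$ from them, \eqref{eq:contr} and \eqref{eq:twoversions} give $X[\vartheta'](t')\le X^\Delta$.
So $F(X[\vartheta'](t'))\le F(X^\Delta)+C\Delta$ by \eqref{eq:sprinkle}.

It remains to compare $X^\Delta$ with $X=X[\vartheta](t)$.
Put $\bar\rho=VT+r^*+2$.
In each growth period, the intensity measure $\nu$ of the radii $\rho_j$ has a density bounded by $C_N$, by the proof of \cref{lem:nofat}.
Hence, for all $a$,
\[
\nu(\rho+\Delta>a)\le\nu(\rho>a)+C_N\Delta\,1_{a<\bar\rho}.
\]
For the initial grains, with $p$ equal to $\Delta$ times the bound for their density, we have similarly
\[
(1-p)\Prob(r_k+\Delta>a)\le(1-p)\Prob(r_k>a)+p\,1_{a<\bar\rho}.
\]
Let $Y$ arise from $X^\Delta$ by deleting each initial grain independently with probability $p$.
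Let $Y'$ arise from $X$ by giving each initial grain the radius $\bar\rho$ independently with probability $p$, and by adding independent grains of radius $\bar\rho$ with intensity $C_N\Delta$ in each of the relevant growth periods.
By the two tail inequalities, matching the radii through their quantiles gives a stationary coupling with $Y\le Y'$.
The modifications act within a bounded distance, and the number of initial grains in a bounded set is bounded.
Therefore \eqref{eq:sprinkle} yields
\[
F(X^\Delta)\le F(Y)+C\Delta\le F(Y')+C\Delta\le F(X)+C(1+n)\Delta.
\]
Exchanging the roles of $(\vartheta,t)$ and $(\vartheta',t')$ finishes the proof.
\end{proof}

\begin{theorem}[Uniqueness of the limit]\label{thm:unique}
Assume (A1)--(A5).
Then System \eqref{eq:limit} has exactly one weak solution with $\theta\in C(\oS\times\oO)\cap L^2(S;H^1(\Omega))$ and $|\theta|\le M$, where we also require $\theta\ge0$ in the second case of (A5).
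Consequently, the limit in \cref{thm:hom} is deterministic and the whole family converges almost surely.
\end{theorem}
\begin{proof}
Existence follows from \cref{thm:exist,thm:hom}.
Let $\theta_1$ and $\theta_2$ be two solutions.
\Cref{lem:lip} applies to their histories with $n$ independent of $x$.
In the second case of (A5), $n=1$.
In the first case, the temperature crosses a fixed interval between any two periods with nucleation, so $n$ is bounded by uniform continuity.

Thus $\phi[\theta_i]$ and $K^*[\theta_i]$ are Lipschitz in time, and $\theta_i$ solves a linear equation with bounded right-hand side.
By \cref{lem:par}$(iii)$ and the extension to $t<0$, $\theta_i$ is H\"older continuous.
By \cref{lem:lip}, so is $K^*[\theta_i]$.
For conormal problems in $C^2$ domains with H\"older coefficients and bounded right-hand side, bounded solutions satisfy $\|\nabla\theta_i(t)\|_\infty\le Ct^{-1/2}$; see \cite[Chapter VI]{Lie}.

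Denote differences by bars, and put $\mathcal K=K^*[\theta_1]$ and $\Theta(t)=\int_0^t\bar\theta$.
Integrating the difference of the two equations \eqref{eq:limitheat} in time gives
\[
\bar\theta+L\bar\phi-\dive(\mathcal K\nabla\Theta+\mathcal R)=0,\qquad
\mathcal R(t)=\int_0^t\big(\bar K^*\nabla\theta_2-\partial_t\mathcal K\,\nabla\Theta\big).
\]
Let $\|\cdot\|$ be the norm of $L^2(\Omega)$, and set $Y(t)^2=\int_0^t\|\bar\theta\|^2+\sup_{s\le t}\|\nabla\Theta(s)\|^2$.
By \cref{lem:lip}, $\|\bar\phi(t)\|+\|\bar K^*(t)\|\le CY(t)$, and hence $\|\partial_t\mathcal R(t)\|\le Ct^{-1/2}Y(t)$.
We test with $\bar\theta=\partial_t\Theta$ and integrate by parts in time:
\[
\int_0^t\|\bar\theta\|^2+c\|\nabla\Theta(t)\|^2\le C\int_0^t\big(Y\|\bar\theta\|+s^{-1/2}Y^2\big)\di s+\|\mathcal R(t)\|\,\|\nabla\Theta(t)\|.
\]
Since $\|\mathcal R(t)\|^2\le C\int_0^ts^{-1/2}Y^2\di s$, Young's inequality gives $Y(t)^2\le C\int_0^ts^{-1/2}Y^2\di s$.
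By Gronwall's lemma, $\theta_1=\theta_2$.
The displacement is then unique as well.
\end{proof}

We finally make the limit explicit in two situations, using the height $h(t,x)=\int_0^tG(\theta(s,x))\di s$.
Let $\omega_d$ be the volume of the unit ball.

\begin{corollary}[The KJMA law]\label{cor:kjma}
Let $\theta_0,g\ge0$, and let $\phi_0(a)$ be the volume fraction of the initial grains dilated by $a$.
Then the phase fraction in System \eqref{eq:limit} is
\[
\phi=1-\big(1-\phi_0(h)\big)\exp\Big(-\omega_d\int_0^tN(\theta(s))\big(h(t)-h(s)\big)^d\di s\Big).
\]
In particular, without initial grains, $\phi=1-e^{-\omega_dm_d}$, where
\[
\partial_tm_0=N(\theta),\qquad\partial_tm_j=jG(\theta)m_{j-1}\quad(j=1,\dots,d),\qquad m_j(0)=0.
\]
\end{corollary}
\begin{proof}
By \cref{lem:energy}, $\theta\ge0$, so only dilations occur.
The product phase is the union of the dilated initial grains and of independent Poisson balls with radii $h(t)-h(s_j)$.
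The exponential is the probability that none of these balls covers the origin.
The rate equations follow by differentiating $m_j=\int_0^tN(\theta(s))(h(t)-h(s))^j\di s$.
\end{proof}

\begin{corollary}[Hysteresis]\label{cor:hyst}
Let $N=0$.
The coefficients in System \eqref{eq:limit} are causal, rate-independent functionals of $h(\cdot,x)$.
They have return-point memory: if $h$ rises by $a$, falls by $b\le a$ and rises again by $b$, then the microstructure returns to its state after the first rise.
In general, $\phi$ is not a function of the current value of $h$.
\end{corollary}
\begin{proof}
For piecewise linear $h$, the evolution depends only on the successive increments, and the general case follows from \eqref{eq:contr}.
From $\cD_{-b}\cD_b\psi\ge\psi\ge\cD_b\cD_{-b}\psi$ we get $\cD_b\cD_{-b}\cD_b=\cD_b$, and so $\cD_b\cD_{-b}\cD_a=\cD_a$.

Now take a unit lattice of balls with $r^*<\frac12$, so that $0<\phi<1$ initially.
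If $h$ rises to $\sqrt d$ and returns to $0$, then $\psi$ becomes positive everywhere and stays so.
Hence $\phi=1$.
If $h$ falls to $-1$ and returns to $0$, then $\psi$ becomes negative everywhere, and $\phi=0$.
\end{proof}

Both histories in this example occur as spatially constant solutions of System \eqref{eq:limit}, with the source $g=\partial_t(\vartheta+L\phi[\vartheta])$.
The fact that such level-set flows depend only on a reduced path of successive extrema is known from pathwise Hamilton--Jacobi equations \cite{GGLS}.
Here it becomes the constitutive law of a homogenized material.

\section{Discussion}\label{sec:discussion}
We have derived System \eqref{eq:limit} from a sharp-interface problem with nucleation, impingement and remelting, on arbitrary time intervals.
The rate equations used in practice are exact in this limit when the transformation runs in one direction.
The limit also identifies the conductivity and stiffness that belong to them, namely those of the Boolean model in the proof of \cref{cor:kjma}.
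For thermal cycles, a table of coefficients indexed by the height, as proposed in \cite{EM}, is valid only while no irreversible event such as the merging or loss of grains has occurred.

The randomness of the radii in (A4) enters only in \cref{lem:nofat,lem:lip}.
It cannot simply be dropped from the first of these.
In an exactly periodic array all grains vanish at the same height, and $\phi$ is a discontinuous functional of the history.
\Cref{thm:cont,thm:exist} hold for such arrays without change.

Several questions remain open.
Our modulus of continuity is too weak to give an algebraic rate of convergence.
We have not shown that microscopic solutions are unique, nor excluded that their interface has positive volume inside $\{\theta_\e=0\}$.
Neither point affects the limit.
The proof of \cref{thm:cont} uses that both phases conduct heat and have the same heat capacity.
It therefore does not cover the one-phase problem, where the conducting region can become disconnected.
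Finally, surface tension or an elastic driving force in \cref{eq:kin} would destroy the sign condition $\theta_\e\partial_t\chi_\e\ge0$, on which \cref{lem:energy} rests.

\end{document}
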